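\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\conv}{\leftrightarrow^{*}}

\title{Ordered Completion Finds Finite Ground-Complete Systems\\ Whenever They Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ordered completion was designed for equations that cannot be oriented. Its
known completeness theorems, however, assume that the theory has a complete
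rewrite system, in which every equation is oriented. We remove this
assumption. If a theory has any finite ground-complete presentation for a
ground-total reduction order, then every fair run reaches one after finitely
many steps. The proof shows that all ground instances of a valid equation
are joined by finitely many proof schemes. It also yields a ground
joinability test that is complete for every class of orders defined by a
recursively enumerable set of universal conditions. With this test,
completion halts exactly when a finite presentation for the class exists.
We prove the corresponding completeness theorem for ordered resolution, and
show that it fails for superposition on Horn clauses with equality.
\end{abstract}

\section{Introduction}

Completion~\cite{KB70} tries to turn a set of equations into a decision
procedure. It often runs forever, so one wants to know whether this is the
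fault of the theory or of the procedure. A \emph{completeness} theorem
answers this question by stating that completion finds a finite solution
whenever there is one.

The classical result of this kind concerns ordered completion, which keeps
unorientable equations and rewrites with their decreasing instances.
Bachmair, Dershowitz, and Plaisted~\cite{BDP89} proved that a fair and
simplifying run finds the canonical rewrite system of the input equations,
provided that this system exists and the reduction order extends to a
ground-total one. Devie~\cite{D91} traded the condition on the order for
linearity. Hirokawa, Middeldorp, Sternagel, and Winkler~\cite{HMSW19} gave
new, machine-checked proofs of both results. Bofill et
al.~\cite{BGNR03,BR13} handle arbitrary reduction orders with different
calculi.

All these theorems presuppose a complete \emph{rewrite system}. They say
nothing about theories in which unorientable equations are unavoidable,
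although ordered completion was made to cope with such equations.

\begin{exa}\label{exa:ac}
The theory of an associative and commutative operator has no complete
rewrite system, finite or infinite. Yet ordered rewriting with
\[
(x+y)+z \approx x+(y+z) \qquad x+y \approx y+x \qquad
x+(y+z) \approx y+(x+z)
\]
and a lexicographic path order sorts every ground sum. So these equations
form a finite \emph{ground-complete} presentation. Martin and
Nipkow~\cite{MN90} found such presentations for many further theories.
\end{exa}

There are several techniques for recognizing ground-complete systems and for
discarding equations whose ground instances are
joinable~\cite{MN90,CNNR03,AHL03}. We know of no result guaranteeing that
completion ever arrives at a finite system for them to recognize. This paper
provides the guarantee.

\begin{thm}\label{thm:intro}
Let $>$ be a ground-total reduction order and let $\EE_0$ be a finite set of
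equations that has a finite ground-complete presentation for $>$. In every
fair run $(\EE_0,\varnothing) \vdash (\EE_1,\RR_1) \vdash \cdots$ of ordered
completion, $\EE_i \cup \RR_i$ is a ground-complete presentation of $\EE_0$
for all sufficiently large $i$.
\end{thm}

Thus, whether a fair run reaches a finite ground-complete system depends on
the theory and the order alone. Neither the choice of axioms, nor added
lemmas, nor the strategy makes a difference.

The classical argument does not prove this. It freezes the variables of a
rule into constants and finds a single rewrite proof in the limit of the
run, which then serves for all instances. For an unorientable equation the
rewrite proof depends on the instance. Each instance becomes joinable at
some stage, but there is no evident bound on these stages.

We obtain a bound by compactness. A sequence of ever harder instances has a
limit, which is an instance with respect to a \emph{different} order on a
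larger signature. Limits normally destroy well-foundedness. Here finitely
many new constants suffice, so the limit order is well-founded by Kruskal's
theorem. The run is fair for that order too. It therefore joins the limit
instance, and the same proof joins infinitely many members of the sequence.

The method has two further consequences. First, finite case analysis on
comparisons between terms is a complete way to establish ground-completeness
for a universally specified class of orders. This turns completion into a
procedure that halts whenever it can. Second, ordered resolution reaches a
finite saturated set whenever the input is equivalent to one. For clauses
with equality the analogous statement is false. Table~\ref{tab:overview}
locates the results.

\begin{table}[ht]
\caption{Overview.}\label{tab:overview}
\centering
\medskip
\begin{tabular}{@{}rccc@{}}
\toprule
& equations & clauses without equality & clauses with equality \\
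\midrule
fairness & \ref{def:run} & \ref{def:resrun} & -- \\
completeness & \ref{thm:main} & \ref{thm:res} & fails, \ref{thm:horn} \\
halting & \ref{thm:halt} & -- & -- \\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:uniform}
contains the compactness argument. We apply it to ordered completion in
Sections~\ref{sec:completion} and~\ref{sec:halting}, and to ordered
resolution in Section~\ref{sec:resolution}. The counterexample is in
Section~\ref{sec:horn}. Section~\ref{sec:conclusion} lists some remaining
questions. Each of Sections~\ref{sec:uniform} to~\ref{sec:resolution} closes
with a comparison to earlier work.

\section{Preliminaries}\label{sec:prelim}

We use standard notions of term rewriting~\cite{BN98}. Throughout, $\FF$ is
a finite signature containing a constant, and $\VV$ is a countably infinite
set of variables. An \emph{equational system} (ES) $\EE$ is a set of
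equations between terms in $\TT(\FF,\VV)$. We write $\EE^\pm$ for its
symmetric closure. An equation $s \approx t$ is \emph{valid} in $\EE$ if
$s \conv_\EE t$, and an ES is valid in $\EE$ if all its members are.

\subsection{Ordered Rewriting}

\begin{defi}[Ground Orders]
A \emph{ground order} consists of a signature $\GG \supseteq \FF$ and a
well-founded total order $\succ$ on $\TT(\GG)$ that is closed under
contexts.
\end{defi}

We usually name a ground order by $\succ$ alone. Ground terms, contexts, and
substitutions are then taken over $\GG$. Every ground order has the subterm
property, since $t \succ C[t]$ would start an infinite descending sequence.

For ground terms we write $s \to_{\EE,\succ} t$ if $s = C[\ell\sigma]$,
$t = C[r\sigma]$, and $\ell\sigma \succ r\sigma$ for some
$\ell \approx r \in \EE^\pm$. This relation is terminating. Its joinability
relation is denoted by $\downarrow_{\EE,\succ}$. By totality, every
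$\EE$-step between distinct ground terms is a step of $\to_{\EE,\succ}$ in
one of the two directions.

\begin{defi}[Ground-Complete Presentations]
An ES $\EE$ is a \emph{ground-complete presentation} of $\EE_0$ for $\succ$
if $\EE$ is valid in $\EE_0$ and $s \downarrow_{\EE,\succ} t$ for all ground
terms with $s \conv_{\EE_0} t$. If this holds with $\EE_0 = \EE$, we call
$\EE$ \emph{ground-complete} for $\succ$.
\end{defi}

The last condition is equivalent to confluence of $\to_{\EE,\succ}$. Adding
valid equations to a ground-complete presentation yields another one.

\begin{lem}\label{lem:transfer}
Let $\EE_*$ be a ground-complete presentation of $\EE_0$ for $\succ$, and
let $\LL$ be valid in $\EE_0$. Suppose
$\ell\sigma \downarrow_{\LL,\succ} r\sigma$ for all
$\ell \approx r \in \EE_*$ and ground $\sigma$. Then $\LL$ is a
ground-complete presentation of $\EE_0$ for $\succ$.
\end{lem}

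\begin{proof}
Let $\ell \approx r \in \EE_*^\pm$ and $\ell\sigma \succ r\sigma$. A common
$\LL$-reduct of these two terms is at most $r\sigma$, so $\ell\sigma$ is
$\LL$-reducible. Hence every $\LL$-normal form is an $\EE_*$-normal form.
Now let $s \conv_{\EE_0} t$ be ground terms, with $\LL$-normal forms $s'$
and $t'$. We have $s' \conv_{\EE_0} t'$ and thus
$s' \downarrow_{\EE_*,\succ} t'$. Both terms are $\EE_*$-normal forms, so
$s' = t'$.
\end{proof}

\subsection{Specifications of Orders}

A \emph{constraint} is a quantifier-free formula built from atoms $s = t$
and $s \succ t$ with $s,t \in \TT(\FF,\VV)$. Given a ground order and a
ground substitution, a constraint is true or false, where $=$ is read as
identity of terms.

\begin{defi}[Specifications]
A \emph{specification} $\Theta$ is a set of constraints. A
\emph{$\Theta$-order} is a ground order in which all members of $\Theta$ are
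true under all ground substitutions. We say that $\Theta$ \emph{respects} a
reduction order $>$ on $\TT(\FF,\VV)$ if $s > t$ implies
$s\sigma \succ t\sigma$ for all $\Theta$-orders and ground $\sigma$.
\end{defi}

\begin{exa}\label{exa:spec}
The specification $\Theta_> = \{ s \succ t \mid s > t \}$ respects $>$. Its
orders are the ground-total extensions of $>$ over arbitrary larger
signatures. If $>$ is itself ground-total, its restriction to $\TT(\FF)$ is
one of them. The constraints
\[
(x+y)+z \succ x+(y+z) \qquad\quad
x \succ y \;\Rightarrow\; x+y \succ y+x \,\wedge\, x+(y+z) \succ y+(x+z)
\]
specify orders for which the system of Example~\ref{exa:ac} is
ground-complete~\cite{MN90}. Finally, any class of ground orders determines
the specification consisting of all constraints that hold throughout the
class. For a ground-total lexicographic path order or Knuth--Bendix order on
$\TT(\FF)$, this set is decidable~\cite{C90,KV00}.
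\end{exa}

\section{Uniform Joinability}\label{sec:uniform}

Well-foundedness is not a first-order property. We begin by showing that for
finitely generated structures it nevertheless follows from first-order
axioms. Let $\Omega$ consist of the universal closures of the following
formulas, for all distinct $f,g \in \FF$ and all argument positions $i$:
\begin{enumerate}
\item[(O1)] the axioms of a strict total order for $\succ$,
\item[(O2)] $x_i \succ y \Rightarrow
f(x_1,\dots,x_i,\dots,x_n) \succ f(x_1,\dots,y,\dots,x_n)$,
\item[(O3)] $f(x_1,\dots,x_n) \succ x_i$,
\item[(O4)] $f(x_1,\dots,x_n) = f(y_1,\dots,y_n) \Rightarrow x_i = y_i$ and
$f(x_1,\dots,x_n) \neq g(y_1,\dots,y_m)$.
\end{enumerate}
Every ground order satisfies $\Omega$.

Let $X$ be a finite set of variables. A substitution
$\sigma\colon X \to \TT(\GG)$ is \emph{covering} if every symbol in
$\GG \setminus \FF$ is a constant of the form $x\sigma$ with $x \in X$. In
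that case every ground term or context is the $\sigma$-instance of a term or
context over $\FF$ and $X$. To find one, replace each new constant by a
variable that is mapped to it.

\begin{lem}\label{lem:free}
Let $A$ be a first-order model of $\Omega$ that is generated by the values
of an assignment $\alpha\colon X \to A$ with $X$ finite. Then there are a
ground order $\succ$ on some $\TT(\GG)$, a covering substitution $\sigma$,
and an isomorphism from $(\TT(\GG),\succ)$ to $A$ that maps $x\sigma$ to
$\alpha(x)$ for all $x \in X$.
\end{lem}

\begin{proof}
Let $K$ be a minimal subset of $\alpha(X)$ that generates $A$. Regard its
elements as new constants and put $\GG = \FF \cup K$. The evaluation map
$e\colon \TT(\GG) \to A$ is a surjective homomorphism.

We claim that $e(t) \notin K$ whenever the root of $t$ belongs to $\FF$.
Suppose $e(t) = k \in K$. If $k$ occurs in $t$, then (O3) and transitivity
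give $k \succ k$. If it does not, then $K \setminus \{ k \}$ generates $A$.
Both are impossible.

Next we show by induction on $s$ that $e(s) = e(t)$ implies $s = t$. If one
of the two terms is in $K$, then by the claim so is the other, and they
coincide. Otherwise (O4) shows that the roots agree and that corresponding
arguments have equal values, so the induction hypothesis applies.

Hence $e$ is bijective, and we use it to transfer the order of $A$ to
$\TT(\GG)$. By (O1)--(O3), the resulting order is total and closed under
contexts, and it has the subterm property. So $t \succeq s$ whenever $s$ is
homeomorphically embedded in $t$. Because $\GG$ is finite, Kruskal's
theorem~\cite{K60} provides, in every infinite sequence $t_0,t_1,\dots$ of
ground terms, indices $i < j$ with $t_i$ embedded in $t_j$. Thus $\succ$ is
well-founded. The substitution $x\sigma = e^{-1}(\alpha(x))$ is covering
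since $K \subseteq \alpha(X)$.
\end{proof}

\begin{lem}\label{lem:compact}
Let $\Theta$ be a specification and $\Phi$ a set of constraints whose
variables lie in a finite set $X$. The following statements are equivalent.
\begin{enumerate}
\item For every $\Theta$-order and every covering $\sigma$, some member of
$\Phi$ is true under $\sigma$.
\item For some finite $\Phi' \subseteq \Phi$, the universal closure of
$\bigvee \Phi'$ is a first-order consequence of $\Omega$ and the universal
closures of the members of $\Theta$.
\item There is a finite $\Phi' \subseteq \Phi$ such that, for every
$\Theta$-order and every ground $\sigma$, some member of $\Phi'$ is true
under $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1). Suppose (2) fails. By the
compactness theorem of first-order logic there are a model $B$ of $\Omega$
and $\Theta$ and an assignment $\alpha\colon X \to B$ that falsifies every
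member of $\Phi$. Let $A$ be the substructure generated by $\alpha(X)$.
Universal sentences pass to substructures, so $A$ satisfies $\Omega$ and
$\Theta$. The members of $\Phi$ are quantifier-free and thus remain false
under $\alpha$. Lemma~\ref{lem:free} turns $A$ and $\alpha$ into a
$\Theta$-order and a covering substitution that refute (1).
\end{proof}

We apply this lemma to constraints that describe rewrite proofs.

\begin{defi}[Uniform Joinability]\label{def:uniform}
Let $\LL$ be an ES and let $X$ be the set of variables of $s$ and $t$. For
$u,v \in \TT(\FF,X)$, a \emph{step constraint} from $u$ to $v$ has the form
\[
u = C[\ell\theta] \;\wedge\; v = C[r\theta] \;\wedge\;
\ell\theta \succ r\theta
\]
where $\ell \approx r \in \LL^\pm$, and $C$, $\ell\theta$, and $r\theta$ are
built from $\FF$ and $X$. Given terms $s = u_0,\dots,u_m$ and
$t = v_0,\dots,v_n$ in $\TT(\FF,X)$ with $m,n \geqslant 0$, a \emph{valley
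scheme} for $s \approx t$ in $\LL$ is a conjunction of $u_m = v_n$ with one
step constraint from each $u_i$ to $u_{i+1}$ and one from each $v_j$ to
$v_{j+1}$.

The equation $s \approx t$ is \emph{uniformly joinable} in $\LL$ for
$\Theta$ if there is a finite set of valley schemes such that, for every
$\Theta$-order and every ground $\sigma$, one of them is true under
$\sigma$.
\end{defi}

If a valley scheme is true under $\sigma$, then
$s\sigma \downarrow_{\LL,\succ} t\sigma$. So the instances of a uniformly
joinable equation are joined by finitely many equations of $\LL$, in a
number of steps that is bounded independently of the instance and the order.

\begin{exa}
The equation $\m{f}(x)+y \approx y+\m{f}(x)$ is uniformly joinable by
commutativity, for any specification. One scheme rewrites the left side, one
rewrites the right side, and one states that the sides are identical. For a
lexicographic path order the choice depends on how $\m{f}(x)$ compares with
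$y$. This is not determined by how $x$ compares with $y$.
\end{exa}

\begin{thm}\label{thm:uniform}
Let $\LL$ be a possibly infinite ground-complete presentation of $\EE_0$ for
every $\Theta$-order. Then every equation valid in $\EE_0$ is uniformly
joinable in $\LL$ for $\Theta$.
\end{thm}

\begin{proof}
Let $s \approx t$ be valid, let $X$ be its set of variables, and let $\Phi$
be the set of its valley schemes in $\LL$. Consider a $\Theta$-order and a
covering $\sigma$. Since $s\sigma \conv_{\EE_0} t\sigma$, the assumption
yields a valley $s\sigma \downarrow_{\LL,\succ} t\sigma$. Because $\sigma$
is covering, we can write its intermediate terms, its contexts, and the
values of its substitutions as $\sigma$-instances of terms and contexts over
$\FF$ and $X$. This gives a member of $\Phi$ that is true under $\sigma$. So
statement (1) of Lemma~\ref{lem:compact} holds, and statement (3) is the
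claim.
\end{proof}

\begin{thm}\label{thm:finite}
Let $\LL$ be a ground-complete presentation of $\EE_0$ for every
$\Theta$-order, and let $\EE_*$ be a finite ES that is valid in $\EE_0$.
There is a finite $\LL' \subseteq \LL$ that is a ground-complete
presentation of $\EE_0$ for every $\Theta$-order for which $\EE_*$ is one.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:uniform}, each equation of $\EE_*$ is uniformly joinable
in $\LL$. Choose a finite set of valley schemes for each. Let $\LL'$ consist
of the equations of $\LL$ used in these schemes, and apply
Lemma~\ref{lem:transfer}.
\end{proof}

The two systems play different roles. It suffices that $\EE_*$ works for the
one order of interest. The system $\LL$ must also work for the other
$\Theta$-orders.

\begin{exa}
Let $\FF = \{ \m{f},\m{g},\m{c} \}$ and
$\EE_0 = \EE_* = \{ \m{f}(x) \approx x \}$. The instances of this equation
over $\TT(\FF)$ form a ground-complete presentation for every ground order
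on $\TT(\FF)$. No finite subset reduces all terms
$\m{f}(\m{g}^n(\m{c}))$. Theorem~\ref{thm:finite} does not apply, because
these instances fail to reduce $\m{f}(k)$ for a new constant $k$.
\end{exa}

We have not found Theorems~\ref{thm:uniform} and~\ref{thm:finite} in the
literature. The ingredients of Lemma~\ref{lem:free} are classical. Its
algebraic part goes back to Mal'cev's work on locally free
algebras~\cite{M71}, and its use of Kruskal's theorem is due to
Dershowitz~\cite{D82}. Compactness of a space of orders plays a similar role
in Sikora's proof of the existence of universal Gr\"obner
bases~\cite{S04}.

\section{Completeness of Ordered Completion}\label{sec:completion}

In this section we fix a reduction order $>$, which need not be
ground-total, and a specification $\Theta$ that respects it. Uniform
joinability refers to $\Theta$. As usual, $\LL^>$ is the set of rules
$\ell\theta \to r\theta$ with $\ell \approx r \in \LL^\pm$ and
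$\ell\theta > r\theta$.

\begin{defi}[Extended Critical Pairs]
Let $\ell_1 \approx r_1$ and $\ell_2 \approx r_2$ be variable-disjoint
variants of equations in $\LL^\pm$. Let $p$ be a non-variable position of
$\ell_2$, and let $\mu$ be a most general unifier of $\ell_1$ and
$\ell_2|_p$ such that $r_1\mu \not> \ell_1\mu$ and
$r_2\mu \not> \ell_2\mu$. Then $\ell_2[r_1]_p\mu \approx r_2\mu$ is an
\emph{extended critical pair} of $\LL$. It is \emph{prime} if all proper
subterms of $\ell_1\mu$ are $\LL^>$-normal forms.
\end{defi}

Our argument uses few properties of the inference rules of completion, so we
take these properties as the definition of a run.

\begin{defi}[Runs and Fairness]\label{def:run}
A \emph{run} consists of finite ESs $\EE_0,\EE_1,\dots$, with union
$\EE_\infty$, and an ES $\LL$, its \emph{limit}, such that the following
conditions hold.
\begin{enumerate}
\item[(R1)] All $\EE_i$ have the same equational theory.
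\item[(R2)] Every equation of $\LL$ belongs to all but finitely many
$\EE_i$.
\item[(R3)] For every $\Theta$-order, $\ell \approx r \in \EE_\infty$, and
ground $\sigma$, there is an $\LL$-conversion between $\ell\sigma$ and
$r\sigma$ whose terms are ground and do not exceed the larger of the two.
\end{enumerate}
The run is \emph{fair} if every prime extended critical pair $s \approx t$
of $\LL$ satisfies $s \leftrightarrow_{\EE_\infty} t$ or is uniformly
joinable in $\EE_\infty$.
\end{defi}

Runs of the standard inference system for ordered
completion~\cite{BDP89}, in the form of~\cite[Definition~7.2]{HMSW19}, are a
special case. They operate on pairs $(\EE_i,\RR_i)$ of equations and rules.
Let $\EE_\omega$ and $\RR_\omega$ denote the persistent equations and rules.
Such a run is fair in the sense of~\cite{HMSW19} if every prime extended
critical pair of $\EE_\omega \cup \RR_\omega$ is joinable in
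$\EE_\omega^> \cup \RR_\omega$ or is a single step with some $\EE_i$.

\begin{lem}\label{lem:kbo}
Let $(\EE_0,\varnothing) \vdash (\EE_1,\RR_1) \vdash \cdots$ be a fair run
of ordered completion with $\EE_0$ finite. Then the sets $\EE_i \cup \RR_i$
form a fair run in the sense of Definition~\ref{def:run}, with limit
$\EE_\omega \cup \RR_\omega$.
\end{lem}

\begin{proof}
Condition (R2) is immediate. For the other two we use results
of~\cite{HMSW19} that hold for arbitrary reduction orders. By their
Corollary~7.4, inference steps preserve the equational theory, which is
(R1). By their Corollary~7.9, the sides $\ell$ and $r$ of any equation or
rule of the run are connected by a conversion in
$\EE_\omega \cup \RR_\omega$ in which every term $u$ satisfies
$\ell \geqslant u$ or $r \geqslant u$. As $\Theta$ respects $>$, a ground
instance of this conversion establishes (R3).

Finally, a valley in $\EE_\omega^> \cup \RR_\omega$ introduces no new
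variables. It thus defines one valley scheme, which is true in all
$\Theta$-orders under all ground substitutions. So fairness is inherited.
\end{proof}

A run inspects the order only through $>$ and $\Theta$. This is why it is
correct for all $\Theta$-orders at once.

\begin{lem}\label{lem:correct}
The limit $\LL$ of a fair run is a ground-complete presentation of $\EE_0$
for every $\Theta$-order.
\end{lem}

\begin{proof}
By (R1) and (R2), $\LL$ is valid in $\EE_0$. Fix a $\Theta$-order and write
$\to$ for $\to_{\LL,\succ}$. Ground terms that are $\EE_0$-convertible are
so through ground terms, and hence are connected by $\leftrightarrow^*$ by
(R3). It therefore suffices to show that every ground term $s$ has a unique
normal form.

We use induction on $s$ with respect to $\succ$. Write $u{\downarrow}$ for
the normal form of a term $u \prec s$. From (R3) and closure under contexts
we obtain:
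\begin{itemize}
\item[($*$)] If $t$ and $u$ are connected by an $\EE_\infty$-conversion
through ground terms smaller than $s$, then $t{\downarrow} = u{\downarrow}$.
\end{itemize}
We may assume that $s$ is reducible. Choose a step $s \to t$ at a position
$p$ such that all proper subterms of $s|_p$ are normal forms. It is enough
to prove $t{\downarrow} = u{\downarrow}$ for every step $s \to u$. Let $q$
be the position of the latter step. If $p$ and $q$ are parallel, then $t$
and $u$ have a common reduct.

Otherwise $p = qp'$ for some $p'$, by the choice of $p$. Let the two steps
use variable-disjoint variants $\ell_1 \approx r_1$ and
$\ell_2 \approx r_2$ with a common substitution $\sigma$, so that
$s|_p = \ell_1\sigma$ and $s|_q = \ell_2\sigma$. There are two cases.
\begin{itemize}
\item Suppose $p'$ is at or below the position of a variable $x$ in
$\ell_2$. Let $\sigma'$ result from $\sigma$ by performing the first step
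inside $x\sigma$. Then $t \to^* s[\ell_2\sigma']_q$ and
$u \to^* s[r_2\sigma']_q$. These two reducts are smaller than $s$ and are
one $\LL$-step apart, so ($*$) applies.
\item Suppose $p'$ is a non-variable position of $\ell_2$. Then
$\sigma = \mu\tau$ on the variables of the two equations, where $\mu$ is a
most general unifier of $\ell_1$ and $\ell_2|_{p'}$ and $\tau$ is ground.
Since $\ell_i\sigma \succ r_i\sigma$ and $\Theta$ respects $>$, we have
$r_i\mu \not> \ell_i\mu$ for $i = 1,2$. An $\LL^>$-reducible proper subterm
of $\ell_1\mu$ would give a reducible proper subterm of $s|_p$. Hence there
is a prime extended critical pair $v \approx w$ with $t = s[v\tau]_q$ and
$u = s[w\tau]_q$. By fairness, $t \leftrightarrow_{\EE_\infty} u$ or
$t \downarrow_{\EE_\infty,\succ} u$. In both cases ($*$) applies.\qedhere
\end{itemize}
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
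Let $\EE_0,\EE_1,\dots$ be a fair run, and let $\EE_*$ be a finite ES that
is valid in $\EE_0$. There is an index $n$ with the following property. For
all $i \geqslant n$ and all $\Theta$-orders $\succ$, if $\EE_*$ is a
ground-complete presentation of $\EE_0$ for $\succ$, then so is $\EE_i$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:correct}, Theorem~\ref{thm:finite} applies to the limit
$\LL$ and yields a finite subset $\LL'$. By (R2) there is an $n$ such that
$\LL' \subseteq \EE_i$ for all $i \geqslant n$. The remaining equations of
$\EE_i$ are valid in $\EE_0$ by (R1).
\end{proof}

Theorem~\ref{thm:intro} follows from Lemma~\ref{lem:kbo} and
Theorem~\ref{thm:main}, by taking $\Theta = \Theta_>$ and letting $\succ$ be
the restriction of $>$ to ground terms.

Every finite ES starts a fair run: at each step, add one variant of each
extended critical pair, and take the union as limit. So we obtain the
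independence result announced in the introduction.

\begin{cor}\label{cor:indep}
For a finite ES $\EE_0$ and a $\Theta$-order $\succ$, the following
statements are equivalent.
\begin{enumerate}
\item $\EE_0$ has a finite ground-complete presentation for $\succ$.
\item Some fair run from $\EE_0$ reaches such a presentation.
\item Every fair run, from every finite ES with the same equational theory,
reaches such a presentation.\qed
\end{enumerate}
\end{cor}

The classical completeness theorem also describes the limit of a run,
provided that the limit is simplified. Its counterpart reads as follows.
Call $\LL$ \emph{irredundant} if no $e \in \LL$ is uniformly joinable in
$\LL \setminus \{ e \}$.

\begin{cor}
Suppose the limit $\LL$ of a fair run is irredundant. Then $\LL$ is finite
if and only if some finite ES is a ground-complete presentation of $\EE_0$
for all $\Theta$-orders.
\end{cor}

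\begin{proof}
If $\LL$ is finite, it is such a presentation by Lemma~\ref{lem:correct}.
Conversely, if there is one, Theorem~\ref{thm:finite} yields another,
$\LL'$, that is contained in $\LL$. By Theorem~\ref{thm:uniform}, every
equation of $\LL$ is uniformly joinable in $\LL'$. Irredundancy forces
$\LL = \LL'$.
\end{proof}

Lemma~\ref{lem:correct} is a variant of the correctness theorem of ordered
completion~\cite{BDP89,HMSW19}, with the primality criterion
of~\cite{KMN88} and a more liberal fairness condition. The classical
completeness proof also uses the correctness of a run over an extended
signature~\cite[Section~8.1]{HMSW19}. There a single extension of the order
suffices, whereas Theorem~\ref{thm:main} draws on all of them. To our
knowledge, that theorem and its corollaries are new.

\section{Recognizing Ground-Completeness}\label{sec:halting}

Theorem~\ref{thm:main} says that a run reaches a ground-complete system. To
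stop the run, we need to detect that this has happened.

A \emph{critical pair} of an ES is an extended critical pair with respect to
the empty reduction order. Up to renaming, a finite ES has finitely many
critical pairs, and they can be computed.

\begin{thm}\label{thm:test}
An ES $\EE$ with finitely many equations is ground-complete for all
$\Theta$-orders if and only if all its critical pairs are uniformly joinable
in $\EE$ for $\Theta$. If $\Theta$ is recursively enumerable, this property
is semi-decidable.
\end{thm}

\begin{proof}
Critical pairs are valid in $\EE$, so the condition is necessary by
Theorem~\ref{thm:uniform}. If it holds, then the constant sequence
$\EE,\EE,\dots$ with limit $\EE$ is a fair run with respect to the empty
reduction order, and Lemma~\ref{lem:correct} applies.

By Lemma~\ref{lem:compact}, an equation is uniformly joinable if and only if
some finite disjunction of its valley schemes has a first-order proof from
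$\Omega$ and $\Theta$. Such proofs can be enumerated.
\end{proof}

Suppose $\Theta$ consists of all constraints that hold in a given class of
orders, as in Example~\ref{exa:spec}. Then the test accepts exactly those
systems whose critical pairs can be joined by a finite case analysis that is
exhaustive throughout the class. There may be $\Theta$-orders outside the
class, so we do not claim that the test accepts every system that is
ground-complete for the members of the class only.

\begin{thm}\label{thm:halt}
Let $\Theta$ be recursively enumerable, and let $\EE_0,\EE_1,\dots$ be a
computable fair run. Consider the procedure that, in round $j$, computes
$\EE_j$ and performs $j$ steps of the test of Theorem~\ref{thm:test} on each
of $\EE_0,\dots,\EE_j$. It stops at the first success. This procedure halts
if and only if some finite ES is a ground-complete presentation of $\EE_0$
for all $\Theta$-orders. If it halts, the accepted system is such a
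presentation.
\end{thm}

\begin{proof}
An accepted system $\EE_i$ is ground-complete for all $\Theta$-orders, and
it presents $\EE_0$ by (R1). Conversely, if a finite presentation exists,
then by Theorem~\ref{thm:main} some $\EE_i$ is ground-complete for all
$\Theta$-orders. The test accepts $\EE_i$ in a sufficiently late round.
\end{proof}

Case analysis as a method for ground joinability is due to Martin and
Nipkow~\cite{MN90}. They split on the relative order of the variables, which
gives a sufficient criterion. Comon, Narendran, Nieuwenhuis, and
Rusinowitch~\cite{CNNR03} split on general ordering constraints and obtain a
decision procedure for confluence of ordered rewriting with lexicographic
path orders. Valley schemes are close to the branches of their confluence
trees. The contribution of Theorem~\ref{thm:test} is that a finite case
analysis always exists, whatever the specification.

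\section{Completeness of Ordered Resolution}\label{sec:resolution}

We turn to first-order clauses without equality, over $\FF$ and finitely
many predicate symbols. Clauses are finite sets of literals, so factoring of
ground clauses is implicit. No literals are selected.

In this section a ground order comes with a total order on ground atoms,
also written $\succ$. We require that $s \succ t$ implies
$P(\dots,s,\dots) \succ P(\dots,t,\dots)$. The order on atoms is then
well-founded. Indeed, every infinite sequence of atoms has an infinite
subsequence with a fixed predicate symbol in which each argument is weakly
increasing.

Constraints may now compare atoms. Formally, we add a relation symbol for
each pair of predicate symbols. We extend $\Omega$ by the universal
sentences stating that these relations form a strict total order on atoms
with the above monotonicity property. Lemmata~\ref{lem:free}
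and~\ref{lem:compact} remain true with the same proofs, the new relations
being transferred along the bijection $e$.

\begin{defi}[Saturation and Local Entailment]
A set $\NN$ of clauses is \emph{saturated} for $\succ$ if the following
holds. Whenever $C \vee A$ and $D \vee \neg A$ are ground instances of $\NN$
and all atoms of $C \vee D$ are smaller than $A$, the clause $C \vee D$
follows from ground instances of $\NN$ whose atoms are all smaller than $A$.

For a ground clause $C$ we write $\NN \models_\succ C$ if $C$ follows from
ground instances of $\NN$ in which every atom is at most some atom of $C$.
\end{defi}

\begin{lem}\label{lem:local}
A set $\NN$ is saturated for $\succ$ if and only if $\NN \models C$ implies
$\NN \models_\succ C$ for all ground clauses $C$.
\end{lem}

\begin{proof}
The condition implies saturation, because resolvents are consequences of
their premises. Conversely, let $\NN$ be saturated and suppose
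$\NN \models_\succ C$ fails. Let $U$ be the set of atoms that are at most
some atom of $C$. There is a valuation of $U$ that falsifies $C$ and
satisfies all ground instances of $\NN$ with atoms in $U$. We extend it by
well-founded recursion. An atom $A \notin U$ is made true if and only if
there is a ground instance $C' \vee A$ such that $C'$ is false and all its
atoms are smaller than $A$.

Suppose some ground instance of $\NN$ is false. It has an atom outside $U$.
Choose a false instance whose largest atom $A$ is least. Since $U$ is
downward closed, $A \notin U$. By construction the instance cannot contain
$A$ positively. So it is $D \vee \neg A$, where $A$ is true, $D$ is false,
and the atoms of $D$ are smaller than $A$. Let $C' \vee A$ be an instance
that made $A$ true. By saturation, the false clause $C' \vee D$ follows from
instances with atoms smaller than $A$. These are true by the choice of $A$,
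a contradiction. Hence the valuation is a Herbrand model of $\NN$ that
falsifies $C$.
\end{proof}

\begin{defi}[Fair Derivations]\label{def:resrun}
Let $\NN_0,\NN_1,\dots$ be finite sets of clauses, and let $\NN_\omega$
consist of the clauses that belong to all but finitely many of them. The
sequence is a \emph{fair derivation} for $\Theta$ if all $\NN_i$ and
$\NN_\omega$ are logically equivalent and $\NN_\omega$ is saturated for
every $\Theta$-order.
\end{defi}

The usual resolution procedure meets this definition. It generates all
resolvents of persistent clauses, with factoring, except possibly those
whose ordering conditions fail in every $\Theta$-order. It deletes
tautologies, and clauses that are strictly subsumed by a present clause with
no more literals. This subsumption relation is well-founded, so every
generated clause is a tautology or is subsumed by a persistent one. By the
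lifting lemma, the same holds for every ground resolvent in the definition
of saturation.

\begin{thm}\label{thm:res}
Let $\NN_0,\NN_1,\dots$ be a fair derivation for $\Theta$, and let $\NN_*$
be a finite set of clauses equivalent to $\NN_0$. There is an index $n$ with
the following property. For all $i \geqslant n$ and all $\Theta$-orders
$\succ$, if $\NN_*$ is saturated for $\succ$, then so is $\NN_i$.
\end{thm}

\begin{proof}
Let $C \in \NN_*$ have the set of variables $X$. Let $H$ be a finite set of
instances of clauses of $\NN_\omega$ by terms in $\TT(\FF,X)$. Consider the
statement that $H\sigma$ propositionally entails $C\sigma$ and that every
atom of $H\sigma$ is at most some atom of $C\sigma$. Its truth depends only
on the relative order of the $\sigma$-instances of the finitely many atoms
of $H$ and $C$. So it is expressed by a constraint $\varphi_H$.

Take a $\Theta$-order and a covering $\sigma$. Since
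$\NN_\omega \models C\sigma$, Lemma~\ref{lem:local} gives
$\NN_\omega \models_\succ C\sigma$. By propositional compactness, finitely
many ground instances suffice. As $\sigma$ is covering, they form a set
$H\sigma$, and then $\varphi_H$ is true under $\sigma$. By
Lemma~\ref{lem:compact}, finitely many of the constraints $\varphi_H$
suffice for all $\Theta$-orders and all ground substitutions.

Doing this for each $C \in \NN_*$, we obtain a finite
$\NN' \subseteq \NN_\omega$ such that $\NN' \models_\succ C\sigma$ for all
$C \in \NN_*$, all $\Theta$-orders, and all ground $\sigma$. Choose $n$ with
$\NN' \subseteq \NN_i$ for all $i \geqslant n$.

Now let $\NN_*$ be saturated for $\succ$, let $i \geqslant n$, and let $D$
be a ground consequence of $\NN_i$. Lemma~\ref{lem:local} yields
$\NN_* \models_\succ D$. Replacing each instance of $\NN_*$ used there by
the instances of $\NN'$ that locally entail it, we obtain
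$\NN_i \models_\succ D$. Hence $\NN_i$ is saturated by
Lemma~\ref{lem:local}.
\end{proof}

The connection between saturation and local entailment in
Lemma~\ref{lem:local} is due to Basin and Ganzinger~\cite{BG01}, who derive
decision procedures and complexity bounds from finite saturated sets.
Theorem~\ref{thm:res}, for which we know no earlier reference, shows that
resolution finds such a set whenever one exists.

\section{Clauses with Equality}\label{sec:horn}

Superposition~\cite{BG94} combines ordered completion and ordered
resolution, so one might expect it to inherit their completeness. It does
not. We consider the calculus without selection, with simplification by
rewriting, subsumption, and tautology deletion. The proof also illustrates
how Corollary~\ref{cor:indep} excludes all finite presentations by
inspection of a single run.

\begin{thm}\label{thm:horn}
There are equivalent finite sets of Horn clauses $\NN_0$ and $\NN_*$ and a
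ground-total lexicographic path order such that $\NN_*$ is saturated under
superposition, but no finite derivation from $\NN_0$ ends in a saturated
set.
\end{thm}

\begin{proof}
Take the precedence $\m{h} > \m{p} > \m{s} > \m{c}$ and the sets
\begin{align*}
\NN_0 &= \{\, \m{p}(\m{s}(x)) \approx \m{p}(x),\;\;
\m{h}(\m{p}(x),x) \approx \m{c} \,\} \\
\NN_* &= \{\, \m{p}(\m{s}(x)) \approx \m{p}(x),\;\;
\m{p}(x) \not\approx z \vee \m{h}(z,x) \approx \m{c} \,\}
\end{align*}
They are clearly equivalent. In every ground instance of the last clause,
the instance of $\m{h}(z,x)$ is the strictly largest term. So the negative
literal takes part in no inference. The only overlaps in $\NN_*$ are those
of a clause with a variant of itself at the root, and they produce
tautologies. Hence $\NN_*$ is saturated.

A derivation from $\NN_0$ contains only unit equations. By the model
construction of~\cite{BG94}, a saturated set of unit equations holds in the
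congruence generated by a complete ground rewrite system that consists of
decreasing instances of these equations. Such a set is therefore
ground-complete. It remains to show that $\NN_0$ has no finite
ground-complete presentation. Put
\[
\EE_i = \{ \m{p}(\m{s}(x)) \approx \m{p}(x) \} \cup
\{ \m{h}(\m{p}(x),\m{s}^k(x)) \approx \m{c} \mid 0 \leqslant k \leqslant i \}
\]
All these equations are oriented from left to right. Overlapping the first
equation with the one for $k$ gives the one for $k+1$, and there are no
other non-trivial extended critical pairs. So the $\EE_i$ form a fair run
from $\NN_0$, with their union as limit. The terms
$\m{h}(\m{p}(\m{c}),\m{s}^{i+1}(\m{c}))$ and $\m{c}$ are distinct
convertible normal forms of $\EE_i$. Thus no $\EE_i$ is ground-complete, and
Corollary~\ref{cor:indep} completes the proof.
\end{proof}

So a conditional lemma can make a finite saturation possible where no set of
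equational lemmas can.

\section{Conclusion}\label{sec:conclusion}

We have shown that ordered completion is complete for finite ground-complete
presentations, and ordered resolution for finite saturated sets. In both
cases, reaching a finite solution is a property of the theory and the order.
For completion we also gave a stopping criterion that is complete for every
recursively enumerable specification of orders.

Our results need ground-total orders. They do not address the question
in~\cite{HMSW19} about reduction orders that have no ground-total extension,
because $\Theta_>$ then has no orders at all.

Several further questions remain. The compactness argument gives no explicit
bound on the number of valley schemes, and bounds for the common orders
would be useful in implementations. It would also be interesting to extend
Theorem~\ref{thm:main} to completion modulo associativity and commutativity,
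and Theorem~\ref{thm:res} to resolution with selection. Finally,
Theorem~\ref{thm:horn} raises the problem of which additional inferences
would let superposition find every finite saturation.

\end{document}
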